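# A short proof of Sommers' description of Lusztig's canonical quotient

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sommers proved that the kernel of the map from the component group of a nilpotent element onto Lusztig's canonical quotient is a level set of a function $\tilde b$, and that $\tilde b$ is constant on the cosets of this kernel. We give a simpler proof, for all nilpotent orbits in all types. For orthogonal and symplectic groups, we express both sides through one family of characters, the determinants on the spaces $\ker e^k/\ker e^{k-1}$. A parity count then gives $\tilde b$, and the rearrangement inequality gives the canonical quotient. For exceptional groups, passing to a Levi subalgebra leaves one short table.

## 1. Introduction

Let $G$ be a connected simple complex algebraic group with Lie algebra $\mathfrak g$. Let $e\in\mathfrak g$ be nilpotent, not necessarily special, and put $A(e)=Z_G(e)/Z_G(e)^\circ$.

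For an irreducible representation $\pi$ of $A(e)$, let $E_{e,\pi}$ be the Springer representation of the Weyl group, normalized so that a regular $e$ gives the trivial representation. Let $a(\cdot)$ be Lusztig's $a$-invariant, and put
$$\mathcal S=\{\pi : E_{e,\pi}\ne0,\ a(E_{e,\pi})=a(E_{e,1})\},\qquad H=\bigcap_{\pi\in\mathcal S}\ker\pi .$$
Lusztig's *canonical quotient* is $A(e)/H$ [L1, 13.1].

For a reductive Lie algebra $\mathfrak l$ containing $e$, let $d_{\mathfrak l}(e)\subset\mathfrak l$ be the Lusztig–Spaltenstein dual of the orbit of $e$. Put
$$\beta_{\mathfrak l}(e)=\tfrac12\bigl(\operatorname{codim}_{\mathfrak l}d_{\mathfrak l}(e)-\operatorname{rank}\mathfrak l\bigr).$$
This number is additive over the simple factors of $\mathfrak l$. If $x\in A(e)$ is represented by a semisimple element $s\in Z_G(e)$, put $\tilde b(x)=\beta_{\mathfrak g^s}(e)$. This is a well-defined class function on $A(e)$ (see §2).

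**Theorem 1** (Sommers [S2, Theorem 6 and Proposition 3]). *We have $\tilde b(x)\ge\tilde b(1)$ for all $x\in A(e)$, with equality if and only if $x\in H$. Moreover, $\tilde b$ is constant on every coset of $H$.*

Thus $\tilde b$ descends to a class function on $A(e)/H$. (The parenthetical remark in [S2] that the cosets are unions of conjugacy classes should be read as referring to preimages of conjugacy classes. For individual cosets it requires $A(e)/H$ to be abelian.)

### The known proof

The only proof I know of is the original one. Later work quotes it; see [A], [MMY] and [JLSY].

In the classical types, Sommers determines $H$ and the level set of $\tilde b$ separately, by conditions on how the parts of odd and even multiplicity interleave. His formulas for $\tilde b$ are obtained through truncated induction, and the statement about cosets takes a further computation. The calculation of $\mathcal S$ is reported without details in type $B$ and omitted in types $C$ and $D$. For special orbits, Lusztig later wrote out this calculation [L3, §§1–3], using two inductions with four cases each.

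In the exceptional types, Sommers evaluates $\tilde b$ on all 74 nontrivial conjugacy classes and compares the results with the Springer correspondence.

### What is new

Let $G=SO(V)$ or $Sp(V)$, and put $N=\dim V$. All congruences below are modulo 2. For $k\ge1$ put
$$U_k=\ker e^k/\ker e^{k-1},\qquad c_k=\dim U_k,\qquad \chi_k(g)=\det(g\mid U_k).$$
Each $\chi_k$ defines a character $A(e)\to\{\pm1\}$ (see §3). Let $K$ be the set of $k$ such that $c_k>0$, $c_k\equiv N$, and $k$ is even for $SO(V)$ or odd for $Sp(V)$.

**Theorem 2.** *For every nilpotent $e$ in $\mathfrak{so}(V)$ or $\mathfrak{sp}(V)$:*

*(a) $\tilde b(x)-\tilde b(1)=\#\{k\in K:\chi_k(x)=-1\}$ for all $x\in A(e)$;*

*(b) $\mathcal S$ is the group generated by the $\chi_k$ with $k\in K$.*

Part (b) gives $H=\bigcap_{k\in K}\ker\chi_k$. All three assertions of Theorem 1 for these groups can then be read off from (a).

There are three simplifications.

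1. The identity (a) replaces the separate arguments for the inequality, its equality case and the cosets. Its proof uses no Weyl group representations.
2. One exchange argument proves (b), for types $B$, $C$ and $D$ together and for special and non-special orbits alike.
3. In the exceptional types, (a) settles every class that comes from a classical Levi subalgebra. The remaining classes reduce to 36 comparisons of integers, all displayed in §4.

The proof is not case-free: like the original, it takes standard tables for the exceptional groups as input. It assumes no result of [S2], and it does not involve the duality map constructed in the second half of that paper.

The description of $A(e)/H$ that follows from (b) is equivalent to Sommers' description by corners of the Young diagram, and Lemma 3 is a column form of his row formulas. Reduction to a Levi subalgebra is the usual Bala–Carter device. Lemma 4 adapts the classical proof of the rearrangement inequality [HLP, Ch. X].

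## 2. Two standard facts

**(F1)** *If $\mathfrak m$ is a Levi subalgebra of a reductive algebra $\mathfrak l$ and $e\in\mathfrak m$, then $\beta_{\mathfrak l}(e)=\beta_{\mathfrak m}(e)$.*

Indeed, $d_{\mathfrak l}(e)$ is induced from $d_{\mathfrak m}(e)$ [Sp, Ch. III], and induction preserves codimension [LS]. If $e$ is regular in $\mathfrak m$, then $d_{\mathfrak m}(e)=0$, so the common value is the number of positive roots of $\mathfrak m$. In particular, an element of $\mathfrak{gl}_n$ of Jordan type $\lambda$ has
$$\beta=q(\lambda):=\sum_i\binom{\lambda_i}{2}.$$

A *pseudo-Levi subalgebra* is the centralizer in $\mathfrak g$ of a semisimple element of $G$. The second fact is the generalized Bala–Carter theorem [S1]; see [MS] for a uniform proof.

**(F2)** *Let $G$ be adjoint. Represent $x\in A(e)$ by a semisimple element $s$, choose a maximal torus $S$ of $Z_G(s,e)$, and put $\mathfrak l=(\mathfrak g^s)^S$. Then $(e,x)\mapsto(\mathfrak l,e)$ induces a bijection from the $G$-classes of pairs $(e,x)$ to the $G$-classes of pairs consisting of a pseudo-Levi subalgebra and a distinguished nilpotent element of it. We have $x=1$ if and only if $\mathfrak l$ is a Levi subalgebra of $\mathfrak g$.*

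Since $\mathfrak l$ is a Levi subalgebra of $\mathfrak g^s$, (F1) gives $\tilde b(x)=\beta_{\mathfrak l}(e)$. As Sommers observed, this shows that $\tilde b$ is a well-defined class function.

The centre of $G$ acts trivially on $\mathfrak g$ and on the flag variety. So for any $G$, both $\tilde b$ and $\mathcal S$ are pulled back along the surjection from $A(e)$ to its adjoint version. It therefore suffices to prove Theorem 1 for one group in each isogeny class. In type $A$ the adjoint component groups are trivial, and there is nothing to prove.

## 3. Classical groups: proof of Theorem 2

Put $\theta=1$ for $SO(V)$ and $\theta=0$ for $Sp(V)$, and write $\mathfrak g=\mathfrak g(V)$. Call an integer *good* if it is congruent to $\theta$, and *bad* otherwise.

Let $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$ be the Jordan type of $e$. Its transpose is $(c_1,c_2,\dots)$. Let $r_j$ be the multiplicity of the part $j$, which is even when $j$ is bad.

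The centralizer of $e$ in the full isometry group of $V$ is the semidirect product of a unipotent group and
$$\prod_{j\text{ good}}O(r_j)\times\prod_{j\text{ bad}}Sp(r_j);$$
see [CM, §6.1]. Its component group $A^+$ is thus an elementary abelian 2-group, with one basis element $x_j$ for each distinct good part $j$.

The space $U_k$ is the sum of the natural modules of the factors with $j\ge k$. Hence $\chi_k$ is a character of $A^+$, and $\chi_k(x_j)=-1$ exactly when $j\ge k$. We have $A(e)=A^+$ for $Sp(V)$ and $A(e)=\ker\chi_1$ for $SO(V)$. Also,
$$\chi_k=\chi_{k+1}\quad\text{and}\quad c_k\equiv c_{k+1}\qquad\text{for bad }k\ge1. \tag{1}$$

### 3.1. Proof of (a)

Let $\omega(\lambda)$ be the number of bad $k\ge1$ for which $c_k$ is odd.

**Lemma 3.** $\;2\beta_{\mathfrak g(V)}(e)=q(\lambda)+(-1)^N\omega(\lambda)$.

*Proof.* Two equal parts $p,p$ can be realized by a regular nilpotent element in the first factor of a Levi subalgebra $\mathfrak{gl}_p\oplus\mathfrak g(V')$. By (F1), deleting them lowers both sides by $2\binom p2$. So we may assume that the parts are distinct, and hence good.

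Let $o=\lambda_1-\lambda_2+\lambda_3-\cdots$, which is the number of odd $c_k$. The columns come in equal pairs $c_k=c_{k+1}$ with $k$ bad, apart from $c_1\equiv N$ in the orthogonal case. Thus $o=2\omega(\lambda)$ if $N$ is even, and $o=2\omega(\lambda)+1$ if $N$ is odd.

The partition of $d_{\mathfrak g}(e)$ is the collapse of $(c_1,c_2,\dots)$ [CM, §6.3]. If $\nu$ is the transpose of this collapse, then by [CM, §6.1],
$$2\operatorname{codim}d_{\mathfrak g}(e)=\sum_i\nu_i^2+(-1)^\theta(\nu_1-\nu_2+\nu_3-\cdots).$$

In types $B$ and $C$, the pairing of columns shows that no collapsing is needed, so $\nu=\lambda$.

In type $D$, let $\lambda$ have $2r$ parts. Among the $c_k$, the value $2r$ has odd multiplicity, and each of $2r-1,\dots,1$ has positive even multiplicity. The collapse therefore replaces $(2j,2j-2)$ by $(2j-1,2j-1)$, once for each $j=r,\dots,1$. This gives
$$\nu=(\lambda_1+1,\ \lambda_2-1,\ \dots,\ \lambda_{2r-1}+1,\ \lambda_{2r}-1).$$

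In all three types we obtain $2\operatorname{codim}d_{\mathfrak g}(e)=\sum\lambda_i^2+(-1)^No$. Halving and subtracting the rank $\lfloor N/2\rfloor$ proves the lemma. ∎

Let $x$ be represented by a semisimple element $s$, with eigenspaces $V_\zeta$. Then
$$\mathfrak g^s=\mathfrak g(V_1)\oplus\mathfrak g(V_{-1})\oplus\bigoplus\mathfrak{gl}(V_\zeta),$$
where the last sum has one term for each pair $\{\zeta,\zeta^{-1}\}$ with $\zeta\ne\pm1$. Here $\dim V_{-1}$ is even and $\dim V_1\equiv N$.

Let $\lambda^\pm$ be the Jordan type of $e$ on $V_{\pm1}$, with columns $c_k^\pm$. Since $e$ has the same Jordan type on $V_\zeta$ and on $V_{\zeta^{-1}}$, we have
$$c_k\equiv c_k^++c_k^-,\qquad \chi_k(x)=(-1)^{c_k^-}.$$
Apply Lemma 3 to $V$, $V_1$ and $V_{-1}$, and use $\beta=q$ on the general linear factors. The $q$-terms cancel, leaving
$$2\bigl(\tilde b(x)-\tilde b(1)\bigr)=\omega(\lambda^-)+(-1)^N\bigl(\omega(\lambda^+)-\omega(\lambda)\bigr).$$
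A bad $k$ contributes $0$ to the right side if $c_k^-$ is even, and $1+(-1)^{N+c_k}$ if $c_k^-$ is odd. So it contributes $2$ if $k\in K$ and $\chi_k(x)=-1$, and $0$ otherwise. This proves (a). ∎

### 3.2. Proof of (b)

For $y\in\mathbb R^m$, put $\Phi(y)=\sum_{i<j}\min(y_i,y_j)$.

**Lemma 4.** *Let $z,\tau\in\mathbb R^m$ be weakly decreasing, and let $t$ be a rearrangement of $\tau$. Then $\Phi(z-t)\le\Phi(z-\tau)$. The inequality is strict if $z_i>z_j$ and $t_i<t_j$ for some $i,j$.*

*Proof.* Suppose that $i<j$ and $t_i<t_j$. Exchanging $t_i$ and $t_j$ replaces $z_i-t_i$ and $z_j-t_j$ by two numbers that lie between them and have the same sum. Since $\min(\,\cdot\,,c)$ is concave, the total of the terms of $\Phi$ involving a third index does not decrease. The term indexed by $(i,j)$ does not decrease either, and it increases if $z_i>z_j$. Starting with any such exchange, finitely many of them sort $t$ into $\tau$. ∎

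We now recall the Springer correspondence. We may assume that $\lambda$ has a good part, since otherwise $A(e)=1$.

For $Sp(V)$, append one or two zeros to $\lambda$ so that the number $m$ of parts is odd. For $SO(V)$, append none, so that $m\equiv N$. Divide $\{1,\dots,m\}$ into *blocks* as follows. All the indices carrying a given good part form one block. The indices carrying a given bad part are split into blocks $\{i,i+1\}$, called *bad pairs*.

Take the strictly decreasing sequence $(\lambda_i-\theta)/2+m-i$, and replace the two terms of each bad pair by their mean. This gives integers $z_1\ge\dots\ge z_m$, with equality only within bad pairs.

A *signing* is a vector $\epsilon\in\{\pm1\}^m$ that is constant on blocks and equals $+1$ on zero parts. It defines a character $x_{\lambda_i}\mapsto\epsilon_i$ of $A^+$, whose restriction to $A(e)$ we call $\pi_\epsilon$. It also defines a symbol with two rows: the index $i$, with its entry $z_i$, goes in the upper row if $\epsilon_i=(-1)^{i-1}$, and in the lower row otherwise. Call $\epsilon$ *balanced* if the upper row has $\lceil m/2\rceil$ entries, as it does for the trivial signing $(1,\dots,1)$.

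The next statement combines the Shoji–Lusztig description of the Springer correspondence ([L2, §§11–13], [C, 13.3]) with the formula for the $a$-invariant ([L1, 4.5–4.6], [C, 11.4]).

**(F3)** *We have $E_{e,\pi}\ne0$ if and only if $\pi=\pi_\epsilon$ for a balanced signing $\epsilon$. In that case, read each row in increasing order and subtract $0,2,4,\dots$, except that for $Sp(V)$ one subtracts $1,3,5,\dots$ from the lower row. The result is the pair of partitions labelling $E_{e,\pi}$. Adding $0,1,2,\dots$ to each of the two resulting sequences gives $m$ numbers $y_i$, and $a(E_{e,\pi})=\Phi(y)-\gamma_m$, where $\gamma_m$ depends only on $m$.*

Let $t_i$ be the number of indices $j>i$ in the same row as $i$, increased by 1 if $G=Sp(V)$ and $i$ is in the lower row. For balanced $\epsilon$, (F3) says that
$$a(E_{e,\pi_\epsilon})=\Phi(z-t)-\gamma_m. \tag{2}$$
The definition of $t$ has three immediate consequences.

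* **(i)** For the trivial signing, $t$ is the weakly decreasing sequence $\tau_i=\lfloor(m-i+1-\theta)/2\rfloor$. We have $\tau_i=\tau_{i+1}$ exactly when $i\not\equiv N$.
* **(ii)** The values of $t$ along either row are distinct and are determined by the length of that row. So for every balanced signing, $t$ is a rearrangement of $\tau$.
* **(iii)** If $i$ and $i+1$ lie in different rows, exchanging their rows exchanges $t_i$ and $t_{i+1}$. It preserves the row lengths and the other $t_j$.

Call a signing *admissible* if $\epsilon_i=\epsilon_{i+1}$ whenever $1\le i<m$ and $i\not\equiv N$.

**Claim.** $\mathcal S=\{\pi_\epsilon:\epsilon\text{ is admissible}\}$.

*Proof.* Let $\pi_\epsilon\in\mathcal S$ with $\epsilon$ balanced. Changing the sign on a bad pair does not change $\pi_\epsilon$. So by (iii) we may assume that $t_i\ge t_{i+1}$ on every bad pair. At all other places $z_i>z_{i+1}$, so (2) and Lemma 4 force $t_i\ge t_{i+1}$ there too. Thus $t=\tau$. If $i\not\equiv N$, then $t_i=t_{i+1}$ by (i), so $i$ and $i+1$ lie in different rows by (ii). This means that $\epsilon_i=\epsilon_{i+1}$.

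Conversely, let $\epsilon$ be admissible. The pairs $\{i,i+1\}$ with $i\not\equiv N$ cover all the indices, except $m$ in type $C$ and $1$ in type $B$. In type $C$ we have $\epsilon_m=1$. In type $B$ we may assume that $\epsilon_1=1$, since $\pi_{-\epsilon}=\pi_\epsilon$. The symbol of $\epsilon$ then arises from that of the trivial signing by exchanging rows within some of these pairs. By (i) and (iii), $\epsilon$ is balanced and $t=\tau$. So $\pi_\epsilon\in\mathcal S$ by (2). ∎

If $j$ is the last index of a block of positive parts, let $\epsilon^{(j)}$ be the signing that is $-1$ exactly on $1,\dots,j$. Its character is $\chi_{\lambda_j}$, and $j\equiv c_{\lambda_j}$. Every nonzero $c_k$ is such an index $j$, and then $\chi_k=\chi_{\lambda_j}$.

By looking at where a signing changes sign, we see that the admissible signings are exactly the products of the $\epsilon^{(j)}$ with $j\equiv N$. (For $SO(V)$ this includes $j=m$.) By the Claim, $\mathcal S$ is the group generated by the $\chi_k$ with $c_k>0$ and $c_k\equiv N$.

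Finally, the bad $k$ suffice as generators. This follows from (1) and from the fact that $\chi_1$ is trivial on $A(e)$ for $SO(V)$. This proves (b), and with it Theorem 1 in the classical types. ∎

**Example.** For $\lambda=(5,3,1)$ in $\mathfrak{so}_9$, the columns are $3,2,2,1,1$, so $K=\{4\}$. Hence $H=\{1,x_3x_1\}$. The function $\tilde b$ equals $6$ on $H$ and $7$ on the other coset.

## 4. Exceptional groups

Let $G$ be adjoint of exceptional type. We use Bala–Carter labels for orbits. The tables of families and of the Springer correspondence [C, 13.2–13.3] give the following.

**(F4)** *The representation $E_{e,\pi}$ vanishes only for the sign character of $A(e)=S_3,S_4,S_5$ at $G_2(a_1),F_4(a_3),E_8(a_7)$ respectively. Every other $\pi$ lies in $\mathcal S$, with eleven exceptions. One is the two-dimensional representation of $A(e)=S_3$ at $E_8(b_6)$. The other ten are the sign characters of $A(e)=S_2$ at the following orbits:*
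$$\begin{aligned}
F_4&:\quad A_2,\ \ F_4(a_2);\\
E_7&:\quad A_3+A_2,\ \ E_7(a_4);\\
E_8&:\quad A_3+A_2,\ \ D_4+A_2,\ \ E_7(a_4),\ \ D_5+A_2,\ \ D_7(a_1),\ \ E_8(b_4).
\end{aligned}$$

So $H=A(e)$ for these ten orbits, $H$ has order 3 for $E_8(b_6)$, and $H=1$ for all other orbits.

### 4.1. Reduction to one simple factor

Let $x\ne1$, and take $s$, $S$ and $\mathfrak l$ as in (F2). The Levi subgroup $M=Z_G(S)$ contains $s$, and its Lie algebra $\mathfrak m$ contains $e$. We have $\mathfrak l=\mathfrak m^s$, and $\mathfrak l\neq\mathfrak m$ because $x\neq1$.

The connected centre of $Z_M(s)^\circ$ is a torus that contains $S$ and centralizes $s$ and $e$, so it equals $S$. Hence $\mathfrak l$ and $\mathfrak m$ have the same centre, and the centralizer of $s$ in each simple factor of $\mathfrak m$ is semisimple. In a factor of type $A$, this centralizer must be the whole factor.

A Levi subalgebra of $\mathfrak g$ has at most one simple factor not of type $A$. So $\mathfrak m$ has exactly one such factor, say $\mathfrak m_0$, and $\mathfrak l_0=\mathfrak l\cap\mathfrak m_0$ is a proper semisimple pseudo-Levi subalgebra of it. The component $e_0$ of $e$ in $\mathfrak m_0$ is distinguished in $\mathfrak l_0$. By (F1), and after cancelling the factors of type $A$,
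$$\tilde b(x)-\tilde b(1)=\beta_{\mathfrak l}(e)-\beta_{\mathfrak m}(e)=\beta_{\mathfrak l_0}(e_0)-\beta_{\mathfrak m_0}(e_0). \tag{3}$$
We show that (3) is nonnegative and determine when it vanishes.

### 4.2. The factor $\mathfrak m_0$ is classical

Here $\mathfrak m_0=\mathfrak g(V)$ has type $C_2$, $C_3$, $B_3$, or $D_n$ with $n\le7$. Since $\mathfrak l_0$ is semisimple, it has the form $\mathfrak g(V_1)\oplus\mathfrak g(V_{-1})$. Each of the partitions $\lambda^+$ and $\lambda^-$ is nonempty and has distinct good parts.

By Theorem 2(a), the difference (3) is the number of bad $k$ with $c_k^-$ odd and $c_k^+\not\equiv N$.

* In $C_2$ and $C_3$, each of $\lambda^\pm$ has a single part. So $k=1$ is counted and (3) is positive.
* In $B_3$, the pair $(\lambda^+;\lambda^-)$ is $(1;\,5,1)$ or $(3;\,3,1)$. The counts are $2$ and $0$.
* In $D_n$, each of $\lambda^\pm$ has two parts, since four distinct odd parts sum to at least 16. Write them as $(u,u')$ and $(v,v')$. We count the even $k$ with $u'<k<u$ and $v'<k<v$. There are none exactly when $u'\ge v$ or $v'\ge u$. For $N\le14$, and up to interchange, this leaves $(5,3;\,3,1)$ and $(7,3;\,3,1)$.

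So (3) vanishes in three cases. Their Jordan types are $(3,3,1)$, $(5,3,3,1)$ and $(7,3,3,1)$. These are the orbits $A_2$ in $B_3$, $A_3+A_2$ in $D_6$, and $D_4+A_2$ in $D_7$.

### 4.3. The factor $\mathfrak m_0$ is exceptional

Here $\mathfrak l_0$ is obtained by deleting one node, of coefficient greater than 1, from the extended Dynkin diagram of $\mathfrak m_0$. The last column below lists all 36 distinguished orbits of these subalgebras. They are grouped by the orbit they generate in $\mathfrak m_0$, according to the tables of [S1]. Equalities are in bold.

| $\mathfrak m_0$ | Orbit in $\mathfrak m_0$ | $\beta_{\mathfrak m_0}$ | Orbits in $\mathfrak l_0$, with $\beta_{\mathfrak l_0}$ |
|---|---|---|---|
| $G_2$ | $G_2(a_1)$ | 1 | $A_1+\tilde A_1$: 2; $A_2$: 3 |
| $F_4$ | $F_4(a_1)$ | 13 | $B_4$: 16 |
| | $F_4(a_2)$ | 10 | $C_3+A_1$: **10** |
| | $F_4(a_3)$ | 4 | $C_3(a_1)+A_1$: 5; $B_4(a_2)$: 6; $A_2+\tilde A_2$: 6; $A_3+\tilde A_1$: 7 |
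| $E_6$ | $E_6(a_3)$ | 15 | $A_5+A_1$: 16 |
| | $D_4(a_1)$ | 7 | $3A_2$: 9 |
| $E_7$ | $E_7(a_3)$ | 30 | $D_6+A_1$: 31 |
| | $E_6(a_1)$ | 25 | $A_7$: 28 |
| | $E_7(a_4)$ | 22 | $D_6(a_1)+A_1$: **22** |
| | $E_7(a_5)$ | 16 | $D_6(a_2)+A_1$: 17; $A_5+A_2$: 18 |
| | $A_4+A_1$ | 11 | $2A_3+A_1$: 13 |
| $E_8$ | $E_8(a_3)$ | 63 | $E_7+A_1$: 64 |
| | $E_8(a_4)$ | 52 | $D_8$: 56 |
| | $E_8(b_4)$ | 47 | $E_7(a_1)+A_1$: **47** |
| | $E_8(a_5)$ | 42 | $D_8(a_1)$: 43 |
| | $E_8(b_5)$ | 37 | $E_7(a_2)+A_1$: 38; $E_6+A_2$: 39 |
| | $E_8(a_6)$ | 32 | $D_8(a_2)$: 34; $A_8$: 36 |
| | $D_7(a_1)$ | 31 | $E_7(a_3)+A_1$: **31** |
| | $E_8(b_6)$ | 28 | $E_6(a_1)+A_2$: **28**; $D_8(a_3)$: 29 |
| | $E_6(a_1)+A_1$ | 26 | $A_7+A_1$: 29 |
| | $D_7(a_2)$ | 24 | $D_5+A_3$: 26 |
| | $D_5+A_2$ | 23 | $E_7(a_4)+A_1$: **23** |
| | $E_8(a_7)$ | 16 | $E_7(a_5)+A_1$: 17; $E_6(a_3)+A_2$: 18; $D_8(a_5)$: 18; $D_5(a_1)+A_3$: 19; $A_5+A_2+A_1$: 19; $2A_4$: 20 |

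By (F1) and additivity, each number is a sum over the simple factors in the label. The summands are as follows.

* A regular factor contributes its number of positive roots.
* By Lemma 3, the orbit $D_n(a_j)=(2n-2j-1,\,2j+1)$ contributes $(n-j)(n-j-1)+j^2$. This covers the labels with $j\le3$. By the same lemma, $C_3(a_1)=(4,2)$, $B_4(a_2)=(5,3,1)$ and $D_8(a_5)=(7,5,3,1)$ contribute $4$, $6$ and $18$.
* For a non-regular exceptional factor, the value comes from the dimension of the dual orbit [C, 13.1 and 13.4]. It is $46$ for $E_7(a_1)$ and $37$ for $E_7(a_2)$. The other values appear in the third column.

### 4.4. Conclusion

The difference (3) is always nonnegative. It vanishes in nine cases, three in §4.2 and six in §4.3.

In these cases $\mathfrak m_0$ has type $B_3$, $F_4$, $D_6$, $D_7$, $E_7$ or $E_8$. Every node of the Dynkin diagram of $\mathfrak g$ lies in that subdiagram or is adjacent to it. So $\mathfrak m$ has no other simple factor, and $e=e_0$. The two cases with $\mathfrak m_0$ of type $D_6$ or $E_7$ occur in both $E_7$ and $E_8$. We therefore obtain eleven orbits, and they are exactly those of (F4).

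For every other orbit, $H=1$ and $\tilde b(x)>\tilde b(1)$ for all $x\ne1$. So Theorem 1 holds for that orbit.

For each of the eleven orbits, the equality found above does come from a nontrivial class. Indeed, let $\mathfrak l$ be the sum of $\mathfrak l_0$ and the centre of $\mathfrak m$. Write $\mathfrak l=\mathfrak m^s$ with $s\in M$ semisimple. Multiplying $s$ by a generic element of $Z(M)^\circ$ shows that $\mathfrak l$ is a pseudo-Levi subalgebra of $\mathfrak g$. It is not a Levi subalgebra, because the centralizer of its centre is $\mathfrak m\neq\mathfrak l$. By (F2), the pair $(\mathfrak l,e)$ corresponds to some $x\ne1$, and $\tilde b(x)=\tilde b(1)$.

For the ten orbits with $H=A(e)=S_2$, it follows that $\tilde b$ is constant, as required.

For $E_8(b_6)$, the subalgebras $E_6+A_2$ and $D_8$ are centralizers of elements of orders 3 and 2. So they correspond to the 3-cycles and the transpositions of $A(e)=S_3$ respectively. Thus $\tilde b$ equals $28$ on $H$ and $29$ on the other coset. This completes the proof of Theorem 1. ∎
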